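\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\diver}{div}

\title[Harmonic curvature and many Ricci eigenvalues]{Compact Manifolds with Harmonic Curvature and Many Ricci Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct, in every dimension $n\geq5$, closed simply-connected manifolds with harmonic curvature which belong to none of the known classes of compact examples. Their holonomy is $\mathsf{SO}(n)$, their Weyl tensor vanishes nowhere, and their Ricci tensor has $\lfloor n/2\rfloor+1$ distinct eigenvalues. The method is a cohomogeneity-one reduction: an integral identity forces every fibre which is not positive Einstein to split off, while all the other fibres can be warped at the same time.
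\end{abstract}

\maketitle

\section{Introduction}

A Riemannian manifold $(\M^n,g)$ has \emph{harmonic curvature} if $\diver R=0$, that is, if its Levi-Civita connection is Yang--Mills. By the second Bianchi identity this is equivalent to the Codazzi equation
\[
(\nabla_X\Ric)(Y,Z)=(\nabla_Y\Ric)(X,Z),
\]
and it forces the scalar curvature to be constant. The condition generalises the Einstein equation, but it is overdetermined, and compact solutions are scarce. This article is concerned with how scarce they are.

The known compact examples fall into five overlapping classes, according to their local structure (see \cite[Chapter 16]{Besse} and \cite{DP2}):
\begin{enumerate}
\item[(i)] Einstein metrics;
\item[(ii)] conformally flat metrics of constant scalar curvature;
\item[(iii)] Riemannian products of metrics with harmonic curvature;
\item[(iv)] certain warped products with Einstein fibre over a curve;
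\item[(v)] certain warped products with Einstein fibre over a surface.
\end{enumerate}
Outside (ii) and (iii), the Ricci tensor therefore has an eigenvalue of multiplicity at least $n-2$, and so at most three distinct eigenvalues. The list raises the following

\begin{problem}\label{prob}
Does every compact manifold with harmonic curvature belong locally to one of the classes \textup{(i)--(v)}? If it is locally irreducible and not conformally flat, is the number of its distinct Ricci eigenvalues bounded?
\end{problem}

Class (iv) was found by Derdzinski \cite{D80}, who went on to study compact manifolds with fewer than three Ricci eigenvalues \cite{D82}. Class (v) appeared in dimension four in \cite{D88}. It was analysed in all dimensions by Derdzinski and Piccione \cite{DP2}, whose examples include simply-connected ones over $\Sph^2$. The same authors constructed complete metrics with $n$ distinct Ricci eigenvalues in \cite{DP1}, but these are non-compact, and we show in Corollary \ref{cor:generic} that they have no compact quotients. In dimension four, a local classification aimed at Problem \ref{prob} was begun in \cite{D25}.

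We answer both questions in the negative, by means of the following result.

\begin{maintheorem}\label{thm:A}
Let $m,r\geq1$, and let $N_1,\dots,N_r$ be closed connected manifolds of dimensions $d_1,\dots,d_r\geq 1$. The manifold $\M^n=\Sph^m\times N_1\times\dots\times N_r$ carries a metric with harmonic curvature of the form
\[
g=b+f_1^2g_1+\dots+f_r^2g_r,
\]
with $b$ a metric on $\Sph^m$, $g_i$ a metric on $N_i$ and every $f_i:\Sph^m\to(0,\infty)$ non-constant, if and only if every $N_i$ carries an Einstein metric of positive scalar curvature. In that case $g$ can be chosen so that:
\begin{enumerate}
\item on a dense open set, $\Ric$ has exactly $r+2$ distinct eigenvalues, with multiplicities $1,m-1,d_1,\dots,d_r$ (exactly $r+1$ if $m=1$);
\item every non-empty open subset of $\M$ has holonomy algebra $\mathfrak{so}(n)$;
\item the Weyl tensor vanishes nowhere, unless $m=r=1$;
\item $\Ric>0$, if $m\geq2$.
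\end{enumerate}
Moreover, among such metrics, $r$ homothety invariants take all values in a non-empty open subset of $\R^r$.
\end{maintheorem}

The cases $r=1$, $m\leq2$ belong to the known classes (iv) and (v). All the others are new.

\begin{corollary}\label{cor:main}
If $r\geq2$ or $m\geq3$, no non-empty open subset of the manifolds in Theorem \ref{thm:A} is of any of the types \textup{(i)--(v)}. In particular, for every $n\geq5$ there is a closed simply-connected $n$-manifold with harmonic curvature which lies outside the list and has $\lfloor n/2\rfloor+1$ distinct Ricci eigenvalues.
\end{corollary}

Our construction has two limitations. It gives nothing new for $n=4$, where the first question of Problem \ref{prob} remains open. Nor does it produce $n$ distinct Ricci eigenvalues, and we do not know whether a compact irreducible example which is not conformally flat can have that many.

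We share the cohomogeneity-one viewpoint with Berichon's treatment of homogeneous Einstein manifolds with an $\mathfrak{sl}_2(\R)$ ideal \cite{Ber}. There, the manifold is viewed as a cohomogeneity-one space over a circle, and a result of B\"ohm and Lafuente \cite{BL}, obtained by integrating over that circle, forces the metric to split. We ask when compactness of the orbit space forces a splitting if the curvature is merely harmonic. The next result gives one half of the answer, and Theorem \ref{thm:A} shows that it is sharp.

\begin{maintheorem}\label{thm:B}
Let $(\M,g)$ be a closed manifold with harmonic curvature whose universal cover is a warped product $(B\times N,\,g_B+f^2g_N)$. Suppose that the deck transformations preserve the distribution tangent to $N$. Then either $f$ is constant, or $g_N$ is Einstein with positive scalar curvature.
\end{maintheorem}

If $f$ descends to $\M$ and $\dim B\leq 2$, this conclusion is already in \cite{D80,D82,DP2}, and it may well be known for all compact bases. We do not require $f$ to descend, so that mapping tori with expanding and contracting fibres are covered.

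The proof of Theorem \ref{thm:B} pairs the Codazzi equation with the mean curvature of the fibres and integrates. For Theorem \ref{thm:A}, we bifurcate from a product of Einstein metrics. Bifurcation with a single fibre over a surface is used in \cite{D88,DP2}, and the device of dividing by the amplitude is that of Crandall and Rabinowitz \cite{CR}. The new point is that the equation of each fibre is divisible by \emph{its own} amplitude, and comes with \emph{its own} free parameter, the Einstein constant. Any number of fibres can thus be brought into resonance with the base at once, and the base may have any dimension.

There are many rigidity theorems for harmonic curvature under further assumptions. On a compact manifold, non-negative sectional curvature makes the Ricci tensor parallel \cite{BE}, and in dimension four, non-zero signature makes the metric Einstein \cite{Bou}. See \cite{CLZ,LP} for recent results of this kind, and \cite{AB,BDN} for the homogeneous case.

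In \S2 we collect curvature formulae and facts on zonal functions. In \S3 we prove Theorem \ref{thm:B}, in \S4 we determine which cases it leaves over the circle, and in \S5 we prove Theorem \ref{thm:A} and Corollary \ref{cor:main}.

\section{Preliminaries}

All manifolds are connected, and Laplacians are traces of Hessians.

Let $g=g_B+e^{2u}g_N$ on $B\times N$, with $d=\dim N$. Let $X,Y$ be vector fields on $B$ and $V,W$ vector fields on $N$. Then $\nabla_XV=\nabla_VX=\de u(X)V$, and the component of $\nabla_VW$ tangent to $B$ is $-g(V,W)\nabla u$. By \cite[9.106]{Besse}, $\Ric(X,V)=0$ and
\begin{equation}\label{eq:warped}
\begin{split}
\Ric(X,Y)&=\Ric_B(X,Y)-d\,\big(\nabla^B\de u+\de u\otimes\de u\big)(X,Y),\\
\Ric(V,W)&=\Ric_N(V,W)-(\Delta_gu)\,g(V,W),
\end{split}
\end{equation}
where $\Delta_g$ is the Laplacian of the total space.

Next, consider a metric
\begin{equation}\label{eq:multi}
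g=\de t^2+\sum_jf_j(t)^2g_j,\qquad \Ric(g_j)=\eps_jg_j,
\end{equation}
on the product of an interval with manifolds $N_j$ of dimensions $d_j\geq1$. Put $y_j=f_j'/f_j$ and $\theta=\sum_jd_jy_j$. By \eqref{eq:warped}, $e=\partial_t$ is an eigenvector of $\Ric$, with an eigenvalue $\nu(t)$, and $\Ric$ acts on $TN_j$ as the scalar
\begin{equation}\label{eq:mu}
\mu_j=\eps_jf_j^{-2}-y_j'-\theta y_j.
\end{equation}
The scalar curvature is $s=\nu+\sum_jd_j\mu_j$. We also recall that, up to the sign convention for $R$,
\begin{equation}\label{eq:radial}
R(e,X)=\frac{f_j''}{f_j}\,e\wedge X\qquad\text{for }X\in TN_j.
\end{equation}

\begin{lemma}\label{lem:ode}
For the metric \eqref{eq:multi}, set $C_j=\mu_j'-(\nu-\mu_j)y_j$. Then
\begin{enumerate}
\item $g$ has harmonic curvature if and only if $C_j=0$ for all $j$;
\item $\sum_jd_jC_j=\tfrac12s'$;
\item if $g$ has harmonic curvature, then $f_j$, $\mu_j$ and $\nu$ are real-analytic in $t$.
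\end{enumerate}
\end{lemma}

\begin{proof}
The formulae for the connection give, for $X\in TN_j$,
\begin{align*}
\nabla_e\Ric&=\nu'\,\de t^2+\textstyle\sum_k\mu_k'f_k^2g_k,\\
\nabla_X\Ric&=(\nu-\mu_j)y_j\,\big(X^\flat\otimes\de t+\de t\otimes X^\flat\big).
\end{align*}
Thus $\nabla\Ric$ is totally symmetric exactly when all $C_j$ vanish. The contracted Bianchi identity reads $\nu'+\sum_jd_j(\nu-\mu_j)y_j=\tfrac12s'$, and subtracting it from $\nu'+\sum_jd_j\mu_j'=s'$ gives (2). Under the assumption of (3), $s$ is constant. The functions $f_j,y_j,\mu_j$ then solve the analytic autonomous system formed by $f_j'=y_jf_j$, \eqref{eq:mu} and $C_j=0$, in which $\nu=s-\sum_jd_j\mu_j$.
\end{proof}

Finally, let $\sigma$ be the round metric of the unit sphere $\Sph^m$, $\Delta$ its Laplacian, and $\rho\in[0,\pi]$ the distance from the north pole. A function is \emph{even zonal} if it depends only on $\rho$ and is invariant under $\rho\mapsto\pi-\rho$. Denote by
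\[
\mathcal X\subseteq C^{2,1/2}(\Sph^m),\qquad \mathcal Y\subseteq C^{0,1/2}(\Sph^m)
\]
the closed subspaces of even zonal functions. On such functions the eigenvalues of $-\Delta$ are $k(k+m-1)$, for $k=0,2,4,\dots$, and each of them is simple. By Schauder theory and the Fredholm alternative, $\Delta+c:\mathcal X\to\mathcal Y$ is an isomorphism unless $c$ is one of these eigenvalues. If it is, the kernel is spanned by one eigenfunction $\varphi$, and the image is the $L^2$-orthogonal complement of $\varphi$.

\section{Proof of Theorem \ref{thm:B}}

We first extract from the Codazzi equation a first-order equation for the Ricci curvature of the fibre directions. This local step is standard, compare \cite{DP2}. Write $f=e^u$ and $d=\dim N$.

\begin{lemma}\label{lem:fibre}
Suppose that $g_B+e^{2u}g_N$ has harmonic curvature and that $u$ is not constant. Then $\Ric_N=\eps g_N$ for a constant $\eps$, and the function $\mu=\eps e^{-2u}-\Delta_gu$ satisfies
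\begin{equation}\label{eq:dmu}
\de\mu=\Ric(\nabla u,\cdot)-\mu\,\de u.
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ be the Ricci endomorphism of $g_N$. By \eqref{eq:warped}, the Ricci endomorphism of $g$ acts on $TN$ as $A=e^{-2u}P-(\Delta_gu)\,\mathrm{Id}$. For $X$ tangent to $B$ and $V,W$ tangent to $N$,
\begin{align*}
(\nabla_X\Ric)(V,W)&=g\big((XA)V,W\big),\\
(\nabla_V\Ric)(X,W)&=-\de u(X)\,g(AV,W)+\Ric(X,\nabla u)\,g(V,W).
\end{align*}
Hence $XA+\de u(X)A=\Ric(X,\nabla u)\,\mathrm{Id}$. The left side is $-\de u(X)e^{-2u}P$ plus a multiple of the identity which depends only on the point of $B$. Choosing $X$ with $\de u(X)\neq0$, we find $P=\eps\,\mathrm{Id}$ with $\eps$ constant. So $A=\mu\,\mathrm{Id}$, and \eqref{eq:dmu} holds on $TB$. Both of its sides vanish on $TN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Assume that $u$ is not constant, and let $\eps$ be as in Lemma \ref{lem:fibre}. The vector field $-\nabla u$ is the normalised mean curvature vector of the fibres, and $\kappa=\eps e^{-2u}$ is their intrinsic Ricci curvature. Both are invariant under deck transformations. So $\kappa$ and the closed $1$-form $\alpha=\de u$ descend to $\M$, even if $u$ does not. With $D=\diver\alpha$ we have
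\[
\mu=\kappa-D,\qquad\de\kappa=-2\kappa\alpha.
\]

We pair \eqref{eq:dmu} with $\alpha$ and integrate over $\M$. Since $\int\kappa D=2\int\kappa|\alpha|^2$, the left side gives
\[
\int\langle\de\mu,\alpha\rangle=-\int\mu D=\int D^2-2\int\kappa|\alpha|^2.
\]
Bochner's formula for the closed form $\alpha$ says that $\int\Ric(\alpha,\alpha)=\int(D^2-|\nabla\alpha|^2)$. Also, $\int D|\alpha|^2=-2\int\nabla\alpha(\alpha,\alpha)$. The right side therefore gives
\[
\int\big(\Ric(\alpha,\alpha)-\mu|\alpha|^2\big)=\int\big(D^2-|\nabla\alpha|^2-\kappa|\alpha|^2-2\nabla\alpha(\alpha,\alpha)\big).
\]
The tensor $\nabla\alpha$ is block diagonal, equal to $\nabla^B\alpha$ on $TB$ and to $|\alpha|^2g$ on $TN$. Comparing the two sides, we obtain
\begin{equation}\label{eq:identity}
\int_\M\Big(\big|\nabla^B\alpha+\alpha\otimes\alpha\big|^2+(d-1)|\alpha|^4\Big)=\int_\M\kappa|\alpha|^2.
\end{equation}

If $\eps\leq0$, then \eqref{eq:identity} gives $\nabla^B\alpha=-\alpha\otimes\alpha$, so that $\de|\alpha|^2=-2|\alpha|^2\alpha$. At a maximum of $|\alpha|$ this forces $\alpha=0$. Hence $\alpha$ vanishes identically, contrary to our assumption.
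\end{proof}

\section{Classification of the remaining cases over the circle}

We now apply Theorem \ref{thm:B} to each fibre in turn, in the situation closest to that of \cite{Ber}.

\begin{proposition}\label{prop:circle}
Let $(\M^n,g)$ be closed with harmonic curvature. Suppose that its universal cover is $\R\times N_1\times\dots\times N_r$ with a metric $\de t^2+\sum_jf_j(t)^2g_j$, and that the deck transformations preserve each $TN_j$. Then each $N_j$ is either a Riemannian factor of the universal cover, or a compact Einstein manifold of positive scalar curvature. If $g$ is locally irreducible, it has at most $\lfloor(n+1)/2\rfloor$ distinct Ricci eigenvalues.
\end{proposition}

\begin{proof}
Apply Theorem \ref{thm:B} with fibre $N_j$ and with the product of the other factors as base. If $f_j$ is constant, then $N_j$ splits off. Otherwise $N_j$ is complete and positive Einstein, so it is compact and $\dim N_j\geq2$. In the irreducible case the second alternative holds for all $j$. Then $r\leq(n-1)/2$, and there are at most $r+1$ eigenvalues.
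\end{proof}

Theorem \ref{thm:A} with $m=1$ shows that every choice of positive Einstein fibres occurs, and that the bound is attained for every $n\geq3$. At the other extreme are the metrics of \cite{DP1}, all of whose fibres are lines.

\begin{corollary}\label{cor:generic}
Let $g=\de t^2+\sum_{j=1}^{n-1}f_j(t)^2\de x_j^2$ be a metric on $\R^n$, $n\geq 2$, with harmonic curvature and with $n$ distinct Ricci eigenvalues at some point. Then $(\R^n,g)$ does not cover any closed Riemannian manifold.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:ode}, $g$ is analytic, and hence so are its isometries. Near a point where the Ricci eigenvalues are simple, the eigenlines are the coordinate lines, so an isometry permutes the $n$ coordinate line fields there. By analyticity it permutes them in the same way everywhere. A closed quotient would therefore have a finite cover whose deck transformations preserve each line field. By Proposition \ref{prop:circle} all $f_j$ would be constant, and $g$ would be flat.
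\end{proof}

\section{Proof of Theorem \ref{thm:A}}

The Einstein condition is necessary by Theorem \ref{thm:B}, applied to each $N_i$. For the converse, fix metrics $h_i$ on $N_i$ with $\Ric(h_i)=h_i$, and note that $d_i\geq2$.

\subsection{The equations}
For $w,u_1,\dots,u_r\in\mathcal X$ and constants $\eps_i>0$, consider
\begin{equation}\label{eq:ansatz}
g=b+\sum_{i=1}^re^{2u_i}g_i,\qquad b=e^{2w}\sigma,\qquad g_i=\eps_i^{-1}h_i.
\end{equation}
When $m=1$ we set $w=0$ throughout. Away from the poles, $g$ has the form \eqref{eq:multi} with $\de t=e^w\de\rho$ and $f_i=e^{u_i}$. If $m\geq2$ there is one additional fibre, $N_0=\Sph^{m-1}$, with $f_0=e^w\sin\rho$.

For a function $v$ on $\Sph^m$,
\begin{equation}\label{eq:lap}
\Delta_gv=e^{-2w}\Big(\Delta v+\Big\langle(m-2)\,\de w+\sum_id_i\,\de u_i,\ \de v\Big\rangle_\sigma\Big).
\end{equation}
By \eqref{eq:warped}, for $i\geq1$,
\begin{align}
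\mu_i&=\eps_ie^{-2u_i}-\Delta_gu_i,\label{eq:mui}\\
\Ric|_{T\Sph^m}&=\Ric_b-\sum_id_i\big(\nabla^b\de u_i+\de u_i\otimes\de u_i\big),\label{eq:ricbase}\\
\scal_g&=\scal_b-\sum_id_i\big(\Delta_bu_i+|\de u_i|_b^2\big)+\sum_id_i\mu_i,\label{eq:scal}
\end{align}
where
\[
\scal_b=e^{-2w}\big(m(m-1)-2(m-1)\Delta w-(m-1)(m-2)|\de w|_\sigma^2\big).
\]
For $v\in\mathcal X$, define a function $I(v)$ by integrating along a meridian:
\[
I(v)(\rho)=\int_0^\rho\Ric(\nabla^bv,\partial_\rho)\,\de\rho=\int_0^\rho\nu\,\partial_\rho v\,\de\rho.
\]
It is Lipschitz and even zonal, and so belongs to $\mathcal Y$. Its Lipschitz constant is bounded in terms of the uniform norms of the tensor \eqref{eq:ricbase} and of $\nabla^bv$, and it is bilinear in these two objects. Hence $I(v)\in\mathcal Y$ depends smoothly on $(w,u_1,\dots,u_r,v)\in\mathcal X^{r+2}$.

\begin{lemma}\label{lem:reduce}
Suppose that
\begin{equation}\label{eq:fibreeq}
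e^{u_i}\mu_i-I(e^{u_i})\ \text{ is constant for }i=1,\dots,r,
\end{equation}
and, if $m\geq2$, that $\scal_g$ is constant. Then $g$ is smooth and has harmonic curvature.
\end{lemma}

\begin{proof}
Assume that $w$ and the $u_i$ are of class $C^{l,1/2}$, which holds for $l=2$. By \eqref{eq:fibreeq}, the continuous function $e^{u_i}\mu_i$ has differential $\Ric(\nabla^be^{u_i},\cdot)$ away from the poles. This $1$-form is of class $C^{l-2,1/2}$ on all of $\Sph^m$, so $\mu_i\in C^{l-1,1/2}$. Now \eqref{eq:lap} and \eqref{eq:mui} give $\Delta u_i\in C^{l-1,1/2}$, whence $u_i\in C^{l+1,1/2}$. If $m\geq2$, then \eqref{eq:scal} gives $\Delta w\in C^{l-1,1/2}$, whence $w\in C^{l+1,1/2}$. By induction, $g$ is smooth.

Differentiating \eqref{eq:fibreeq} yields $C_i=0$ for $i\geq1$. If $m\geq2$, then $C_0=0$ as well, by Lemma \ref{lem:ode}(2). So $\diver R=0$ away from the poles by Lemma \ref{lem:ode}(1), and everywhere by continuity.
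\end{proof}

\subsection{Simultaneous bifurcation}
Choose even integers $2\leq k_1<\dots<k_r$. Let $\varphi_i\in\mathcal X$ be an eigenfunction of $-\Delta$ with eigenvalue $\Lambda_i=k_i(k_i+m-1)$, and put
\[
\bar\eps_i=\Lambda_i-(m-1),\qquad
\mathcal X_i=\Big\{v\in\mathcal X:\int_{\Sph^m}v=\int_{\Sph^m}v\varphi_i=0\Big\}.
\]
Since $\Lambda_1\geq2(m+1)$, we have
\begin{equation}\label{eq:order}
m-1<\bar\eps_1<\dots<\bar\eps_r.
\end{equation}
Given amplitudes $a=(a_1,\dots,a_r)\in\R^r$, we seek solutions of the form
\[
u_i=a_i\psi_i,\qquad\psi_i=\varphi_i+v_i,\qquad v_i\in\mathcal X_i.
\]
Let $E(x,z)=(e^{xz}-1)/x$, an entire function with $E(0,z)=z$. Define
\begin{align*}
\Psi_i&=\eps_iE(a_i,-\psi_i)-e^{u_i}\Delta_g\psi_i-I\big(E(a_i,\psi_i)\big),\\
\Sigma&=\scal_g-m(m-1)-\sum_id_i\eps_i.
\end{align*}
By \eqref{eq:mui},
\begin{equation}\label{eq:divide}
a_i\Psi_i=e^{u_i}\mu_i-I(e^{u_i})-\eps_i.
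\end{equation}
Writing $[\,\cdot\,]$ for classes modulo constants, we obtain a smooth map
\[
F\big(a;\,w,(v_i,\eps_i)_i\big)=\big(\Sigma,[\Psi_1],\dots,[\Psi_r]\big)\in\mathcal Y\times(\mathcal Y/\R)^r,
\]
defined for $a\in\R^r$, $w\in\mathcal X$, $v_i\in\mathcal X_i$ and $\eps_i>0$. When $m=1$, both $w$ and $\Sigma$ are omitted.

\begin{lemma}\label{lem:ift}
For $a$ near $0$, the equation $F=0$ has a solution $w(a)$, $v_i(a)$, $\eps_i(a)$ which depends smoothly on $a$, with $w(0)=0$, $v_i(0)=0$ and $\eps_i(0)=\bar\eps_i$.
\end{lemma}

\begin{proof}
At $a=0$ all $u_i$ vanish, so $\Sigma=\scal_b-m(m-1)$ depends on $w$ alone. If also $w=0$, then $\nu=m-1$, and
\[
[\Psi_i]=-\big[(\Delta+\eps_i+m-1)(\varphi_i+v_i)\big].
\]
Hence $F$ vanishes at the stated point. Its derivative there with respect to the variables $w,(v_1,\eps_1),\dots,(v_r,\eps_r)$ is block triangular, with diagonal blocks
\begin{align*}
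\mathcal X&\to\mathcal Y,&\dot w&\mapsto-2(m-1)(\Delta+m)\dot w,\\
\mathcal X_i\times\R&\to\mathcal Y/\R,&(\dot v,\dot\eps)&\mapsto-\big[(\Delta+\Lambda_i)\dot v+\dot\eps\,\varphi_i\big].
\end{align*}
The first block occurs only for $m\geq2$. It is an isomorphism, because $m$ is the eigenvalue of the odd degree $k=1$. The operator $\Delta+\Lambda_i$ maps $\mathcal X_i$ isomorphically onto the functions in $\mathcal Y$ orthogonal to $1$ and $\varphi_i$, so the other blocks are isomorphisms too. The implicit function theorem now applies.
\end{proof}

Let $g_a$ be the metric \eqref{eq:ansatz} given by this solution. By \eqref{eq:divide} and Lemma \ref{lem:reduce}, it is smooth and has harmonic curvature. As $a\to0$, it converges in $C^2$ to the Riemannian product
\[
\bar g=\sigma+\sum_i\bar\eps_i^{\,-1}h_i.
\]
From now on $a$ is small, and $a_i\neq0$ for all $i$ unless stated otherwise. Since $\psi_i$ is close to $\varphi_i$, every $f_i=e^{a_i\psi_i}$ with $i\geq 1$ is non-constant. It remains to verify the listed properties.

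\subsection{The Ricci eigenvalues}
As $a\to0$, the functions $\nu$ and $\mu_0$ tend uniformly to $m-1$, and $\mu_i$ tends to $\bar\eps_i$ for $i\geq1$. This proves (4). By \eqref{eq:order}, we also have $\mu_1<\dots<\mu_r$ everywhere, and $\mu_1$ exceeds both $\nu$ and $\mu_0$. This proves (1) when $m=1$.

Let $m\geq2$, and suppose that $\nu=\mu_0$ identically. Then $C_0=0$ shows that $\mu_0$, and hence $\nu$, is constant. As the scalar curvature is constant, so is $\sum_{i\geq1}d_i\mu_i$. The equations $C_i=0$ read
\begin{equation}\label{eq:muprime}
\partial_\rho\mu_i=a_i(\nu-\mu_i)\,\partial_\rho\psi_i,
\end{equation}
and so
\[
\sum_{i=1}^rd_ia_i\,(\nu-\mu_i)\,\partial_\rho\psi_i=0.
\]
The functions $(\nu-\mu_i)\partial_\rho\psi_i$ converge uniformly to the linearly independent functions $(m-1-\bar\eps_i)\partial_\rho\varphi_i$. They are therefore linearly independent for small $a$, which is a contradiction. By Lemma \ref{lem:ode}(3), $\nu\neq\mu_0$ on a dense open set, and (1) follows.

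\subsection{Holonomy}
For $i\geq1$, the function $f_i$ is non-constant and $f_i'$ vanishes at the poles. If $m\geq2$, the function $f_0$ vanishes at both poles and is positive between them. So none of the $f_j''$ vanishes identically, and by analyticity they are all non-zero on a dense open set. At a point of this set, \eqref{eq:radial} shows that the holonomy algebra of any neighbourhood contains $e\wedge X$ for all $X\perp e$. These elements generate $\mathfrak{so}(n)$, which proves (2).

\subsection{The Weyl tensor}
At a point where the Weyl tensor vanishes, the sectional curvatures of any four orthonormal vectors satisfy $K_{12}+K_{34}=K_{13}+K_{24}$. Unless $m=r=1$, the product $\bar g$ has two factors with positive Ricci curvature. At any point, choose a positively curved plane $e_1\wedge e_2$ tangent to one of them, and a positively curved plane $e_3\wedge e_4$ tangent to the other. Then $K_{12}+K_{34}>0=K_{13}+K_{24}$. So the Weyl tensor of $\bar g$ vanishes nowhere. By compactness the same holds for $g_a$, which proves (3).

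\subsection{Homothety classes}
Here we allow some $a_i$ to vanish. Each $\mu_i$ with $i\geq1$ occupies a fixed position in the ordered list of Ricci eigenvalues, so
\[
J_i(a)=\frac{\max_\M\mu_i}{\min_\M\mu_i}
\]
is a homothety invariant of $g_a$. It is continuous in $a$. By \eqref{eq:muprime}, $J_i=1$ if $a_i=0$, and $J_i>1$ otherwise. Fix a small cube $[0,\delta]^r$, and choose $\eta>0$ such that $J_i\geq1+\eta$ on the face $a_i=\delta$ for each $i$. By the Poincar\'e--Miranda theorem, $(J_1,\dots,J_r)$ takes every value in $(1,1+\eta)^r$ on this cube, necessarily at a point where all $a_i\neq0$. This completes the proof of Theorem \ref{thm:A}.\qed

\begin{proof}[Proof of Corollary \ref{cor:main}]
Properties (1), (3) and (2) exclude the types (i), (ii) and (iii), respectively, on every open set. If $r\geq2$ or $m\geq3$, then each of the multiplicities $1,m-1,d_1,\dots,d_r$ is at most $n-3$, because all $d_i\geq2$. This excludes (iv) and (v).

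For $n=2r+2\geq6$, take $m=2$ and $N_i=\Sph^2$. For $n=2r+3\geq5$, take $m=3$ and $N_i=\Sph^2$. In both cases $\M$ is simply-connected and $r+2=\lfloor n/2\rfloor+1$.
\end{proof}

\end{document}
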